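\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inndiag}}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Or}{{\rm O}}
\newcommand{\PO}{{\rm P}\Omega}
\newcommand{\Ma}{{\rm M}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Prime order derangements of a single order]{Almost simple groups whose prime order derangements have a single order}
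\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite transitive permutation group $G$, let $\delta(G)$ be the set of primes that occur as the order of a derangement. The group is almost elusive if its derangements of prime order form one conjugacy class, which forces $|\delta(G)|=1$. We classify the almost simple primitive groups with $|\delta(G)|\leqs 1$. We then drop primitivity and determine exactly which maximal subgroups of the socle can contain a point stabiliser of the socle. Finally, we complete the classification of the transitive almost simple almost elusive groups. Those that are not quasiprimitive form an explicit finite list, and in each of them the socle has two orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\leqs{\rm Sym}(\Omega)$ be a finite transitive group of degree at least $2$, and let $H$ be a point stabiliser. A \emph{derangement} is an element without fixed points. Jordan showed that derangements exist, and Fein, Kantor and Schacher \cite{FKS} showed that there is one of prime power order. The corresponding statement for prime order is false, so it is natural to study the set
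\[
\delta(G)=\{\text{primes } s \mid G \text{ contains a derangement of order } s\}.
\]
The group $G$ is \emph{elusive} if $\delta(G)$ is empty. By a theorem of Giudici \cite{G}, the only almost simple primitive example is $\Ma_{11}$ of degree $12$. Whether a given prime lies in $\delta(G)$ is investigated in \cite{BG,BG2,BGW}.

Burness and Hall \cite{BH} call $G$ \emph{almost elusive} if its derangements of prime order form a single conjugacy class. They classified the primitive examples with alternating, sporadic or rank one socle. Hall \cite{Hall} treated the remaining classical groups, apart from one family of unitary groups, and in \cite{Hall2} she extended the classification to all quasiprimitive groups. The unitary family was recently shown to be empty by Hou and Popescu \cite{HP}. Two related classifications concern the primitive groups in which every derangement has $r$-power order for a fixed prime $r$ \cite{BTV}, and the quasiprimitive and biquasiprimitive groups with no derangement of odd prime order \cite{BG3}.

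All of these groups satisfy $|\delta(G)|\leqs 1$. Our first result classifies the almost simple primitive groups under this hypothesis alone, with no restriction on the socle. Throughout, $G_0$ is the socle of $G$ and $H_0=H\cap G_0$. For an odd prime $n$ we put
\[
\Psi_n(a)=\frac{a^n-1}{(a-1)(n,a-1)}.
\]

\begin{theorem}\label{t:prim}
Let $G$ be a finite almost simple primitive group with point stabiliser $H$. Then $|\delta(G)|\leqs 1$ if and only if $(G,H)$ is one of the cases in Tables \ref{tab:1} and \ref{tab:2}. In each case $\delta(G)=\{r\}$, except for $\Ma_{11}$ of degree $12$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
\text{Case}&G_0&\text{Type of }H&\text{Conditions}\\ \hline
\text{A1}&A_n&S_{n-1}&n=r^b;\text{ or }n=2r^b\text{ and }G=A_n\\
\text{A2}&&S_2\times S_{n-2}&n(n-1)=2^cr^b\\
\text{L1}&\Li_2(q),\ q\geqs5&P_1&q+1=r^b;\text{ or }q+1=2r^b\text{ and }(\dagger)\\
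\text{L2}&&\GL_1(q)\wr S_2&q(q+1)=2^cr^b\\
\text{L3}&&\GL_1(q^2)&q(q-1)=2^cr^b,\ G\ne{\rm P\Gamma L}_2(9)\\
\text{L4}&&\GL_2(q^{1/2})&q+1=r\\
\text{L5}&\Li_n(q),\ n\text{ an odd prime}&P_1&\Psi_n(q)=r^b,\ (\dagger)\\
\text{L6}&&\GL_1(q)\oplus\GL_{n-1}(q)&\Psi_n(q)=r^b,\ (\dagger),\ p=2\\
\text{L7}&&P_{1,n-1}&\Psi_n(q)=r^b,\ (\dagger),\ n=3,\ q\text{ Mersenne}\\
\text{U1}&\Un_n(q),\ n\text{ an odd prime}&N_1&\Psi_n(-q)=r^b,\ (\dagger),\ p=2\\
\text{U2}&&P_1&\Psi_n(-q)=r^b,\ n=3,\ q\text{ Mersenne}\\
\text{S1}&\PSp_4(q)&P_2&q^2+1=2r^b,\ q\text{ Mersenne}\\
\text{S2}&&\Sp_2(q)\wr S_2&q^2+1=2r^b,\ p=3\\
\text{S3}&\Sp_n(q),\ n\geqs4,\ p=2&\Or_n^+(q)&q^{n/2}+1=r^b\\
\text{S4}&\Sp_n(2),\ n\geqs6&\Or_n^-(2)&2^{n/2}-1=r\\
\text{O1}&\Omega_n^-(q),\ n\geqs8,\ p=2&N_1&q^{n/2}+1=r\\
\text{O2}&\Omega_n^+(2),\ n\geqs10&N_1&2^{n/2}-1=r\\ \hline
\end{array}
\]
\caption{Primitive groups with $|\delta(G)|\leqs1$: families}\label{tab:1}
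\end{table}

\begin{table}[ht]
\[
\begin{array}{llll|llll}\hline
G_0&H_0&G&r&G_0&H_0&G&r\\ \hline
A_9&(S_3\times S_6)\cap G_0&&7&\Un_5(2)&3^4{:}S_5&&11\\
A_{10}&(S_3\times S_7)\cap G_0&G_0&5&\Un_6(2)&\Sp_6(2),\ \Un_4(3).2&&11\\
A_{18}&(S_3\times S_{15})\cap G_0&G_0&17&\Sp_6(2)&N_2&&7\\
\Li_2(7),\ \Li_2(17)&S_4&&p&\Omega_8^-(2)&N_2^-&&17\\
\Li_2(11),\ \Li_2(19)&A_5&&p&G_2(3)&\Li_2(13)&&3\\
\Li_2(31),\ \Li_2(49)&A_5&G_0&p&G_2(4)&{\rm J}_2&&13\\
\Li_3(4)&A_6&G_0,\ G_0.2_2,\ G_0.2_3&7&{}^2F_4(2)'&\Li_2(25)&&2\\
&\Li_3(2)&&5&&A_6.2^2,\ 5^2{:}4A_4&&13\\
\Li_3(8)&7^2{:}S_3&&73&\Ma_{11}&\Ma_{10},\ S_5&&11\\
\Un_3(3)&\Li_2(7)&&3&&\Li_2(11)&&-\\
\Un_3(4)&5^2{:}S_3&&13&\Ma_{22}&\Li_3(4),\ A_7&G_0&11\\
\Un_3(5)&A_7,\ \Li_2(7)&&5&&\Li_2(11)&G_0&7\\
\Un_4(2)&P_1,\ 3^3{:}S_4&&5&\Ma_{23}&\Ma_{22}&&23\\
&P_2,\ S_6&&3&{\rm HS}&\Un_3(5).2&&11\\
\Un_4(3)&P_2&G_0,\ G_0.2_2&7&{\rm Fi}_{22}&\Omega_7(3)&&11\\
&\Li_3(4)&G_0,\ G_0.2_3&3\\
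&A_7&&3\\ \hline
\end{array}
\]
\caption{Primitive groups with $|\delta(G)|\leqs1$: isolated cases}\label{tab:2}
\end{table}

\begin{remark}
\begin{itemize}
\item[(a)] In the tables $r$ is a prime, $b$ and $c$ are positive integers, and $q=p^f$ with $p$ prime. ``Mersenne'' means a Mersenne prime, and $(\dagger)$ is the condition $G\cap\Inn(G_0)=G_0$. The conditions are additional to the maximality of $H$, and a blank entry for $G$ imposes no further restriction. Subgroups are listed up to $\Aut(G_0)$-conjugacy. A few cases occur twice because of exceptional isomorphisms.
\item[(b)] The arithmetic conditions in Table \ref{tab:1} include the existence of Fermat and Mersenne primes, and we make no attempt to solve them.
\item[(c)] The other O'Nan--Scott types reduce to Theorem \ref{t:prim} (compare \cite{BGW}). An affine primitive group has prime power degree, so $|\delta(G)|=1$. For diagonal and twisted wreath types, a simple factor of the socle is semiregular, so $|\delta(G)|\geqs3$. If $G\leqs L\wr S_k$ has product type with $L$ almost simple, then $\delta({\rm soc}(L))\subseteq\delta(G)\subseteq\delta(L)$. By Proposition \ref{p:nov}, $|\delta(G)|\leqs1$ then forces $L$ to appear in the tables, apart from the conditions on outer automorphisms.
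\end{itemize}
\end{remark}

Theorem \ref{t:prim} is deduced from the following result, in which the action is only assumed to be transitive.

\begin{theorem}\label{t:trans}
Let $G$ be a finite almost simple transitive group with $|\delta(G)|\leqs1$, and let $M$ be a maximal subgroup of $G_0$ containing $H_0$. Then, up to $\Aut(G_0)$-conjugacy, one of the following holds:
\begin{itemize}
\item[(i)] The action of $G_0$ on the cosets of $M$ appears in Table \ref{tab:1} or \ref{tab:2}.
\item[(ii)] $G_0=\Li_2(q)$, $M=\PGL_2(q^{1/2})$ and $q+1=2r^b$ with $r$ prime.
\item[(iii)] $G_0=\PO_8^-(q)$, $M=N_1$, $p=3$ and $q^4+1=2r^b$ with $r$ prime.
\item[(iv)] $G_0=\PO_8^+(q)$, and either $q\leqs3$ and $M=N_1$, or $q=2$ and $M=P_1$.
\end{itemize}
In {\rm (ii)--(iv)} the socle is intransitive. Conversely, each of these pairs $(G_0,M)$ arises from a transitive group with $|\delta(G)|\leqs1$ and $H_0=M$.
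\end{theorem}

We do not list every subgroup $H$ that can occur in Theorem \ref{t:trans}. For almost elusive groups we can do so. An almost simple group is quasiprimitive precisely when its socle is transitive, and that case is covered by \cite{BH,Hall,Hall2,HP}. The next theorem supplies the remaining case.

\begin{theorem}\label{t:ae}
Let $G$ be a finite almost simple transitive group whose socle is intransitive. Then $G$ is almost elusive if and only if $(G,H)$ is one of the cases in Table \ref{tab:3}. In each case $G_0$ has exactly two orbits.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{lll}\hline
G&H&r\\ \hline
\Ma_{10}&H<G_0\text{ with }|\pi(H)|=2&\text{the prime in }\pi(G_0)\setminus\pi(H)\\
\PGL_2(9)&A_5&2\\
{\rm P\Gamma L}_2(9)&S_5&2\\
\Li_2(49).2_3&H<G_0\text{ with }|\pi(H)|=3&\text{the prime in }\pi(G_0)\setminus\pi(H)\\
\Un_3(4).4&N_G(M)\cap G_0.2,\ \ M=5\times A_5\text{ or }5^2{:}S_3&13\\
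\Sp_4(4).4&N\leqs H\leqs N_G(N),\ H\not\leqs G_0,\ \ N=\Omega_4^+(4)&17\\
{}^2F_4(2)&\Li_2(25)&2\\
&\PGL_2(9),\ A_6.2^2\text{ or }5^2{:}4A_4,\text{ with }H<G_0&13\\ \hline
\end{array}
\]
\caption{Almost elusive groups with intransitive socle}\label{tab:3}
\end{table}

In particular, for the classical socles considered in \cite[Theorem 1]{Hall}, the only almost elusive group that is not quasiprimitive is $\Aut(\Sp_4(4))$. It has one such action of degree $272$ and two of degree $544$.

Sections \ref{s:nt} and \ref{s:cl} contain preliminary material, and Theorems \ref{t:trans}, \ref{t:prim} and \ref{t:ae} are proved in Sections \ref{s:trans}, \ref{s:prim} and \ref{s:ae}. Following Giudici \cite{G}, we handle an intransitive socle by working with $\Aut(G_0)$-classes. For classical groups we exhibit derangements of two different prime orders directly, without using the order comparison in \cite[Theorem 2]{Hall}. For irreducible subgroups the main point is a dichotomy. Either $M$ meets every class of elements of order $p$, or $|M|$ is divisible by every other prime in $\pi(G_0)$. The use of elements with large eigenspaces is taken from \cite{BG2}, and the class counting in Section \ref{s:ae} follows \cite{BH,Hall}. We use no new computer calculations. We do rely on published tables of maximal subgroups and conjugacy classes, and on the almost elusive examples found in \cite{BH,Hall,Hall2}.

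\medskip
\noindent\textbf{Notation.} We write $\pi(X)$ for the set of prime divisors of $|X|$. Simple groups and types of subgroups are named as in \cite{KL}, and extensions and conjugacy classes of individual groups as in the Atlas \cite{At}. The stabiliser of a totally singular $m$-space is $P_m$, and that of a non-degenerate $m$-space (of type $\eta$) is $N_m$ (or $N_m^\eta$). In an orthogonal group, $N_1$ is the stabiliser of a non-singular $1$-space. A \emph{point} of the natural module is a $1$-space.

\section{Number theoretic preliminaries}\label{s:nt}

Let $a$ be an integer with $|a|\geqs2$ and let $i\geqs3$. By Zsigmondy's theorem \cite{Zs}, there is a prime modulo which $a$ has order $i$, unless $(a,i)=(2,6)$ or $(-2,3)$. We write $r_i(a)$ for the largest such prime, so $r_i(a)\equiv1\pmod i$. If $n$ is an odd prime, then the prime divisors of $\Psi_n(a)$ are exactly the primes modulo which $a$ has order $n$.

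\begin{lem}\label{l:dio}
Let $x$ be an integer and let $y\geqs2$.
\begin{itemize}
\item[(i)] If $2^x\pm1$ is a prime power, then it is a prime or $9$.
\item[(ii)] If $x^2+1=y^b$ or $2y^b$, then $b\leqs2$ or $|x|=239$.
\item[(iii)] If $x^2+x+1=y^b$ or $3y^b$, then $b\leqs2$ or $x\in\{18,-19\}$.
\item[(iv)] If $n\geqs3$ and $f\geqs1$, then $(2^{fn}-1)/(2^f-1)$ is not a proper power.
\item[(v)] If $x>1$ is odd and $x^2-1$ has no prime divisor greater than $5$, then $x$ is one of $3$, $5$, $7$, $9$, $11$, $17$, $19$, $31$, $49$, $161$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Lemma 2.6]{BTV}. Parts (ii) and (iii) are classical results of Lebesgue, St\o rmer, Nagell and Ljunggren; see \cite{Ri}. Part (iv) follows from \cite[Proposition 1]{BL}, and (v) is due to St\o rmer; see \cite{Le}.
\end{proof}

\begin{cor}\label{c:dio}
Let $q$ be a prime power and let $a=\pm q$. Then $r_4(a)\geqs13$ unless $q\in\{2,3,7\}$, and $r_3(a)\geqs13$ unless $a\in\{2,4,-2,-3,-5,-19\}$.
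\end{cor}

\begin{proof}
Otherwise $q^2+1\in\{5^b,2\cdot5^b\}$ or $a^2+a+1\in\{7^b,3\cdot7^b\}$, respectively. Apply parts (ii) and (iii) of the lemma.
\end{proof}

\section{Classical groups}\label{s:cl}

\subsection{Derangements in the socle}
In this subsection $G_0$ is any non-abelian simple group. For $G_0\leqs A\leqs\Aut(G_0)$ and $M<G_0$, let $D_A(M)$ be the set of primes $s$ such that some $A$-class of elements of order $s$ in $G_0$ is disjoint from $M$. We write $D(M)$ when $A=\Aut(G_0)$.

\begin{lem}\label{l:D}
Suppose $H_0\leqs M<G_0$.
\begin{itemize}
\item[(i)] If $G=(G\cap A)H$, then $D_A(M)\subseteq\delta(G)$. In particular, $D(M)\subseteq\delta(G)$.
\item[(ii)] If $G_0$ has more $A$-classes of subgroups of prime order $s$ than $M$ has conjugacy classes of such subgroups, then $s\in D_A(M)$.
\end{itemize}
\end{lem}

\begin{proof}
If $x\in G_0$ and $x^{gh}\in H$ with $g\in G\cap A$ and $h\in H$, then $x^g\in H_0\leqs M$. This gives (i), and (ii) is clear.
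\end{proof}

Part (ii) applies if $s\in\pi(G_0)\setminus\pi(M)$. It also applies if $M$ has cyclic Sylow $s$-subgroups and $G_0$ has at least two $A$-classes of subgroups of order $s$. We say that $M$ is \emph{excluded} if $|D(M)|\geqs2$.

\subsection{Subgroup structure}
Let $\mathcal K$ be the set of simple groups $\Li_n^\epsilon(q)$ with $n\geqs3$, $\PSp_n(q)$ with $n\geqs4$, and $\PO_n^\epsilon(q)$ with $n\geqs7$, other than
\[
\Li_3(2),\quad\Li_4(2),\quad\Un_4(2)\cong\PSp_4(3),\quad\Sp_4(2^f),\quad\PO_8^+(q).
\]
Let $V$ be the natural module. Every automorphism of a group in $\mathcal K$ is induced by a semilinear map or a duality of $V$. By Aschbacher's theorem, each maximal subgroup lies in one of the collections $\C_1,\dots,\C_8,\mathcal S$; we use the descriptions in \cite{BHR,KL}. For $x\in\PGL(V)$, let $\hat x$ be a preimage in $\GL(V)$. Let $\nu(x)$ be the codimension of the largest eigenspace of $\hat x$ over the algebraic closure.

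\begin{thm}\label{t:cite}
Let $G_0\in\mathcal K$ and let $M$ be an irreducible maximal subgroup of $G_0$.
\begin{itemize}
\item[(i)] If $\pi(M)=\pi(G_0)$, then $(G_0,M)$ is one of $(\Sp_n(q),\Or_n^\pm(q))$ with $q$ even, $(\PSp_4(q),\Li_2(q^2).2)$, $(\PSp_4(7),A_7)$, $(\Un_3(3),\Li_2(7))$, $(\Un_3(5),A_7)$, $(\Un_4(3),\Li_3(4))$, $(\Un_4(3),A_7)$, $(\Un_5(2),\Li_2(11))$, $(\Un_6(2),\Ma_{22})$.
\item[(ii)] If $M\in\C_6\cup\mathcal S$ contains a transvection, then $(G_0,M)$ is $(\Li_3(4),A_6)$, $(\Un_6(2),\Un_4(3).2)$ or $(\Sp_n(2),S_{n+2})$ with $n\geqs8$.
\item[(iii)] Suppose $M\in\C_6\cup\mathcal S$ contains an element $x\ne1$ with $\nu(x)\leqs2$. Then either $q=p$ and $V$ is the fully deleted permutation module for $M=A_d$ or $S_d$ with $d\geqs8$, or both of the following hold.
\begin{itemize}
\item[(a)] If $G_0$ is orthogonal, then $n=7$ and $M=G_2(q)$ or $\Sp_6(2)$.
\item[(b)] If $p\nmid|M|$, then $\{2,3\}\subseteq\pi(M)\subseteq\{2,3,5,7,11\}$.
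\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is contained in \cite[Corollary 5]{LPS}.

In (ii), the transvections in the preimage of $M$ generate a non-scalar normal subgroup, which is therefore irreducible. By Kantor's classification (\cite{Ka}; see \cite[Theorem 1.4]{Eb}), this subgroup is classical over a subfield, or monomial, or one of the three groups listed. The first two possibilities do not occur in $\C_6\cup\mathcal S$.

For (iii), first let $M\in\C_6$. Either $x$ or a commutator $[x,y]$ is a nontrivial element of the Fitting subgroup of $M$, and such elements have $\nu\geqs n/2$. Hence $\nu(x)\geqs n/4$ and $n\leqs8$, which gives the claim. For $M\in\mathcal S$ and $n\geqs6$, the claim is read off from the theorem of Guralnick and Saxl \cite[Theorem 7.1]{GS}, whose exceptions are tabulated in \cite[Tables 1 and 2]{BG2}. For $n\leqs5$ see \cite[Chapter 8]{BHR}.
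\end{proof}

\subsection{Conjugacy classes}\label{ss:cc}
Our reference is \cite[Chapter 3]{BG}. Put $a=-q$ if $G_0$ is unitary and $a=q$ otherwise. Let $r_i=r_i(a)$ for $i\geqs3$, and let $r_2$ be an odd prime divisor of $a+1$, if there is one. A \emph{block} $\Lambda_i$ is an isometry of order $r_i$ without nonzero fixed vectors, acting on a space of the smallest possible dimension $e$. Blocks have the following form.
\begin{itemize}
\item In the linear case, $e=i$ and $\Lambda_i$ is irreducible.
\item In the unitary case, $e=i$. The block is irreducible if $i$ is odd. If $i$ is even, it is a sum of two non-isomorphic irreducible totally singular subspaces.
\item In the symplectic and orthogonal cases, if $i$ is even then $e=i$ and the block is irreducible, of minus type. If $i$ is odd, then $e=2i$ and the block is a sum of two non-isomorphic irreducible totally singular subspaces.
\end{itemize}
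In all cases $e\leqs r_i-1$, and the block is orthogonally indecomposable. We write $[\Lambda_i^k,I]$ for an element of $G_0$ that has $k$ such blocks and is trivial on a complement.

For symplectic and orthogonal groups and $k\geqs3$, we put $W_k=\Lambda_k$ if $k$ is odd and $W_k=\Lambda_k^2$ if $k$ is even. The one exception is that $W_6=\Lambda_3^2$ when $q=2$. Thus $W_k$ acts on a $2k$-space of plus type, and its irreducible constituents have dimension $k$ (or $3$ in the exceptional case).

We write $J_i$ for a unipotent Jordan block of size $i$. For $p$ odd, odd blocks have even multiplicity in symplectic groups, and even blocks have even multiplicity in orthogonal groups. A unipotent element of a unitary group, or of an orthogonal group with $p$ odd, fixes a non-degenerate point if and only if it has a block $J_1$. An orthogonal group in $\mathcal K$ has two $\Aut(G_0)$-classes of elements $x$ of order $p$ with $\nu(x)=2$, and $[V,\hat x]$ is totally singular for just one of them. The group $\Sp_n(2)$ with $n\geqs6$ also has two classes of involutions with $\nu=2$.

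Finally, let $G_0$ be $\Li_2(q)$, $\PSp_n(q)$, or $\Li_n^\epsilon(q)$ with $n$ odd. Then every element of prime order in $\Aut(G_0)\setminus\Inn(G_0)$ is $\Inn(G_0)$-conjugate to a standard field, graph or graph-field automorphism.

\section{Proof of Theorem \ref{t:trans}}\label{s:trans}

Throughout this section $M$ is a maximal subgroup of $G_0$ containing $H_0$. By Lemma \ref{l:D}, it is enough to show that $M$ is excluded unless it appears in the theorem. Only $\Sp_4(2^f)$, $\PO_8^+(q)$ and $F_4(2)$ need an argument involving $G$.

Four of the five classes of maximal subgroups of $\Un_4(2)$ appear in Table \ref{tab:2}. The fifth is $N_1$, which has order prime to $5$ and contains no element $[J_2^2]$, so it is excluded.

\subsection{Subspace subgroups}

\begin{prop}\label{p:red}
If $G_0\in\mathcal K$ and $M$ is reducible and not excluded, then {\rm (i)} or {\rm (iii)} of Theorem \ref{t:trans} holds.
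\end{prop}

\begin{proof}
Let $M$ be the stabiliser of $U$, where $m=\dim U\leqs n/2$. We say that an element \emph{works} if it fixes no image of $U$ under a semisimilarity of $V$. The order of a prime order element that works lies in $D(M)$. (In the linear case, an element fixes an $m$-space if and only if it fixes an $(n-m)$-space.)

\smallskip\noindent\emph{Linear groups.} The element $[\Lambda_i^{\lfloor n/i\rfloor},I]$ works if the remainder of $m$ modulo $i$ exceeds that of $n$. For $m\geqs2$ take $i=n$ and $i=n-1$. If $q=2$ and one of these values is $6$, replace it by $3$ when $m=2$ and by $n-2$ when $m=3$.

For $m=1$ we may take any divisor $i>1$ of $n$ for which $r_i$ exists. If $n$ is composite, this gives two primes unless $n=4$ and $q$ is a Mersenne prime. In that case $[\Lambda_4]$ and an involution with $\hat x^2=-1$ both work. So $n$ is prime. Every prime divisor of $\Psi_n(q)$ lies in $D(M)$, and we obtain L5.

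\smallskip\noindent\emph{Unitary groups.} Let $M=N_m$. Then $r_n\nmid|M|$, and $r_{n-1}\nmid|M|$ if $m\geqs2$. So let $m=1$. There is an element of order $p$ with no block $J_1$, unless $p=2$ and $n$ is odd. If $n$ is odd and composite, with largest proper divisor $i$, then $[\Lambda_i^{n/i}]$ works unless $(n,q)=(9,2)$. In $\Un_9(2)$ we use an element of order $3$ such that $\hat x^3$ is a nontrivial scalar. We are left with U1.

Let $M=P_m$. If $2m\leqs n-2$, then neither $r_n$ nor $r_{n-1}$ divides $|M|$. So let $m=\lfloor n/2\rfloor$, and let $j\in\{n-1,n\}$ be odd. Then $r_j\nmid|M|$. If an odd prime divides $q+1$, then an element ${\rm diag}(\lambda,\lambda^{-1},I_{n-2})$ of that order works, since its eigenspaces are non-degenerate. Otherwise $q$ is a Mersenne prime. Now $[\Lambda_3,I]$ works if $n\geqs5$. If $n=4$ and $q\geqs7$, then the involution ${\rm diag}(-1,I_3)$ lies in $G_0$ and works. This leaves $\Un_4(3)$ and U2.

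\smallskip\noindent\emph{Symplectic groups.} For $\Sp_6(2)$, the subgroups $P_1$, $P_2$, $P_3$ are excluded by the primes $\{3,7\}$, $\{5,7\}$, $\{3,5\}$ respectively, and $N_2$ is in Table \ref{tab:2}. In all other cases write $n=2l$ and note that $[\Lambda_n]$ works. We find a second element as follows.

For $P_1$ use $[\Lambda_2^l]$, or an involution with $\hat x^2=-1$ if $q$ is a Mersenne prime. For $N_2$ use $[W_l]$. In the other cases with $l\geqs3$ use $[\Lambda_{n-2},I_2]$. This element is missing only in $\Sp_8(2)$, where we use $[\Lambda_4^2]$ for $P_2$ and $P_3$, and $[\Lambda_4,I_4]$ for $P_4$. For $P_2$ with $l=2$, the element $[\Lambda_2,I_2]$ works unless $q$ is a Mersenne prime, and this gives S1.

\smallskip\noindent\emph{Orthogonal groups, $M\ne N_1$.} Let $n=2l+1$. Then $[\Lambda_{2l},I_1]$ works, and $[W_l,I_1]$ works if $m<l$. If $m=l$, then $[\Lambda_{2l-2},I_3]$ works unless $U$ is a non-degenerate $3$-space, in which case $[W_3,I_1]$ works.

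Let $n=2l$, and put $y=[\Lambda_{2l-2},I_2]$ and $w=[W_{l-1},I_2]$. The fixed spaces of $y$ and $w$ have opposite types. So one of $y$ and $w$ works if $m\leqs2$, and $y$ works if $m\geqs3$. For $\epsilon=-$ the second element is $[\Lambda_{2l}]$. For $\epsilon=+$ we have $l\geqs5$. If $m\leqs4$, then $[W_l]$ works, except that we use $w$ when $(l,q)=(6,2)$ and $m\geqs3$. If $m\geqs5$, then $[\Lambda_{2l-4},I_4]$ works, except that we use $[\Lambda_4,I_6]$ in $\Omega_{10}^+(2)$.

The element $y$ does not exist in $\Omega_8^-(2)$. There $17\in D(M)$, the element $[\Lambda_4,I_4]$ works for $P_3$, and $w$ works for $P_1$, $P_2$, $N_2^+$ and $N_4$. This leaves $N_2^-$, which is in Table \ref{tab:2}.

\smallskip\noindent\emph{Orthogonal groups, $M=N_1$.} Let $l=\lfloor n/2\rfloor$. Suppose $q$ is even. A prime divisor of $q^l-\epsilon$ is the order of an element without fixed vectors, so it lies in $D(M)$. By Lemma \ref{l:dio}(i) we obtain O1 and O2.

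Suppose $q$ is odd. Then one of $[\Lambda_{2l},I]$ and $[W_l,I]$ works. If $n\ne8$, we can write $n=3u+4v$ with $u\geqs1$, and $[J_3^u,J_2^{2v}]$ works. If $n=8$ and $p\geqs5$, then $[J_5,J_3]$ works. So $G_0=\PO_8^-(3^f)$. Every odd prime divisor of $q^4+1$ lies in $D(M)$, and we obtain (iii).
\end{proof}

\subsection{Irreducible subgroups}
In this subsection $G_0\in\mathcal K$ and $M$ is irreducible and not excluded.

\begin{lem}\label{l:c2}
If $M$ stabilises a decomposition of $V$ into subspaces of dimension $d$, which is orthogonal unless $G_0$ is linear, then Theorem \ref{t:trans}{\rm (i)} holds.
\end{lem}

\begin{proof}
Suppose $x=[\Lambda_i,I]\in M$, where the block has dimension $e>d$. The block is indecomposable, so $x$ cannot fix every summand. Hence $x$ permutes $r_i$ summands cyclically and $(r_i-1)d\leqs e\leqs r_i-1$. Therefore
\begin{equation}\label{e:c2}
d=1\quad\text{and}\quad r_i=e+1\leqs n.
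\end{equation}

Let $d\geqs2$. It suffices to find two blocks of different orders with $n/2<e\leqs n$. For $\Li_n^\epsilon(q)$ take $e=n$ and $n-1$, or $e=5$ and $4$ in $\Li_6(2)$. For $\PSp_n(q)$ with $n\geqs6$ take $e=n$ and $n-2$. For orthogonal groups we have $n\geqs9$, and we take the two largest even integers less than $n$. In the last two cases, $\Lambda_3$ serves for $e=6$ when $q=2$. This leaves type $\Sp_2(q)\wr S_2$ with $q$ odd. Here the odd prime divisors of $q^2+1$ lie in $D(M)$, and $[J_4]$ shows that $p\in D(M)$ if $p\geqs5$. We obtain S2.

Let $d=1$ and let $p$ be odd. Every element of order $p$ in $M$ has a block $J_p$, so $p\in D(M)$. Also $r_3\in D(M)$ by \eqref{e:c2}, since $r_3\geqs13$ in the orthogonal case.

Finally let $d=1$ and $p=2$, so $G_0=\Li_n^\epsilon(q)$. If $q\geqs4$, then $r_3\in D(M)$. If moreover $n\geqs4$, then $r_4\in D(M)$ because $r_4\geqs13$. If $n=3$, then \eqref{e:c2} with $i=2$ forces $q+\epsilon$ to be a power of $3$, which leaves $\Li_3(8)$ and $\Un_3(4)$. If $q=2$, then $\epsilon=-$. Here $D(M)$ contains $\{7,11\}$ if $n=6$ and $\{11,43\}$ if $n\geqs7$. This leaves $\Un_5(2)$.
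\end{proof}

\begin{lem}\label{l:c5}
Theorem \ref{t:trans}{\rm (i)} holds if $M$ is a subfield subgroup, or is of type ${\rm GU}_n(q^{1/2})$ in $\Li_n(q)$. It also holds if $p=2$ and $M$ is of type $\Sp_n(q)$ or $\Or_n^\eta(q)$.
\end{lem}

\begin{proof}
First let $M$ be defined over $\mathbb F_{q_0}$, where $q=q_0^k$ and $k$ is prime. Put $c=-q_0$ if $M$ is of unitary type and $c=q_0$ otherwise, so that $c^k=a$. For $i\geqs2$ let $s_i=r_{ki}(c)$. Then $a$ has order $i$ modulo $s_i$.

An element of order $s_i$ in $M$ has a unique lift of order $s_i$ to the isometry group. The eigenvalues of this lift are closed under $\lambda\mapsto\lambda^c$, so at least $ki$ of them are nontrivial. Hence $s_i\in D(M)$ whenever $G_0$ has an element of order $s_i$ with just $i$ nontrivial eigenvalues. This holds for $2\leqs i\leqs n$ in $\Li_n^\epsilon(q)$, and for $i=2,4$ in the other groups.

The prime $s_i$ exists unless $c=2$ and $ki=6$. So we find two primes, except in $\Li_3(4)$, in $\Li_3(8)$, and in the symplectic and orthogonal groups over $\mathbb F_8$. The first case is in Table \ref{tab:2}. In the others we find one prime $s_i$, and also $7\in D(M)$. Indeed, an element of order $7$ in $M$ has three distinct nontrivial eigenvalues. So $M$ avoids the class of ${\rm diag}(\lambda,\lambda,\lambda^{-2})$ in $\Li_3(8)$, and that of ${\rm diag}(\lambda,\lambda^{-1},I)$ in the other groups.

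Now let $p=2$, and let $M$ be of type $\Sp_n(q)$ in $\Li_n^\epsilon(q)$. For odd $i$ with $3\leqs i<n$, the eigenvalues of $[\Lambda_i,I]$ are not closed under inversion, so $r_i\in D(M)$ if $r_i$ exists. This gives two primes if $n\geqs6$, except in $\Un_6(2)$. If $n=4$, then $q\geqs4$, and the second prime is given by ${\rm diag}(\lambda,\lambda,\lambda,\lambda^{-3})$, of prime order dividing $q-\epsilon$.

Finally let $M=\Or_n^\eta(q)$ in $\Sp_n(q)$. Each prime divisor of $q^{n/2}+\eta$ is the order of an element of $\Or_n^{-\eta}(q)$ without fixed vectors. Such an element preserves only one quadratic form polarising to the given symplectic form, so the prime lies in $D(M)$. By Lemma \ref{l:dio}(i) we obtain S3 and S4.
\end{proof}

\begin{prop}
Theorem \ref{t:trans}{\rm (i)} holds for every remaining irreducible subgroup $M$.
\end{prop}

\begin{proof}
First suppose $\pi(M)=\pi(G_0)$, and consider the list in Theorem \ref{t:cite}(i). Let $M=\Li_2(q^2).2$ in $\PSp_4(q)$, so $q\geqs5$ is odd. Then $M$ contains no transvection, and it has cyclic Sylow $s$-subgroups for an odd prime $s$ dividing $q^2-1$. So $p,s\in D(M)$. By Lemma \ref{l:D}(ii), the case $(\PSp_4(7),A_7)$ is excluded by $\{2,7\}$, and the cases $(\Un_5(2),\Li_2(11))$ and $(\Un_6(2),\Ma_{22})$ by $\{2,3\}$. The other cases have been treated or lie in Table \ref{tab:2}.

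We may now assume that $\pi(M)\ne\pi(G_0)$. Since $|D(M)|\leqs1$, it follows that
\begin{equation}\label{e:dich}
p\notin D(M)\quad\text{or}\quad p\nmid|M|.
\end{equation}

\smallskip\noindent\emph{Geometric subgroups outside $\C_6$.} We claim that $p\in D(M)$. If $p$ is odd and $M$ is of type $\Sp_n(q)$ or $\Or_n^\eta(q)$ in $\Li_n^\epsilon(q)$, use $[J_3,J_1^{n-3}]$ or $[J_2,J_1^{n-2}]$. Otherwise $M$ preserves a pair of complementary totally singular subspaces, an extension field structure of prime degree $k$, or a tensor decomposition. Let $x\in M$ have order $p$.

If $x$ swaps the two subspaces, or is not linear over the extension field, then $\nu(x)\geqs n/2$. If $x$ permutes tensor factors nontrivially, then $\nu(x)\geqs n/4$; here $n\geqs8$, and $n\geqs9$ in the orthogonal case. Otherwise $\nu(x)$ is a multiple of $2$ or of $k$, respectively, or else $x=x_1\otimes x_2$ on $V_1\otimes V_2$ and
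\[
\nu(x)\geqs\max\{\nu(x_1)\dim V_2,\ \nu(x_2)\dim V_1\}.
\]
So $M$ contains no transvection, which proves the claim unless $G_0$ is orthogonal.

In the orthogonal case, $\nu(x)=2$ only if $x$ is a transvection of the relevant group $\GL_{n/2}(q)$, ${\rm GU}_{n/2}(q)$, $\Sp_{n/2}(q)$ or $\Or^\eta_{n/2}(q^2)$. Then $[V,\hat x]$ is totally singular in the first three cases, and is not in the last. So $M$ avoids one of the two classes with $\nu=2$, and the claim is proved.

By \eqref{e:dich} we get $p\nmid|M|$. So $M$ is of type $\GL_1^\epsilon(q^n)$ with $n$ an odd prime, and $|M|=n\Psi_n(a)$. Every prime divisor of $q(q^2-1)$ other than $n$ lies in $D(M)$, so $q\leqs3$ and $n=3$. Hence $q=3$, and then $2,3\in D(M)$, a contradiction.

\smallskip\noindent\emph{The collections $\C_6$ and $\mathcal S$.} The group $G_0$ contains elements of two different prime orders with $\nu\leqs2$. These orders are $p$, and either $2$ or (if $p=2$) a divisor of $q+1$. So Theorem \ref{t:cite}(iii) applies.

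Suppose $V$ is the fully deleted permutation module for $M\leqs S_d$; note that $d\geqs10$ if $p=2$. Let $x\in M$ have prime order $s$, with $k$ nontrivial cycles. Then $\dim[V,\hat x]=k(s-1)$, unless $s=p$ and $ks=d$, in which case $\dim[V,\hat x]\geqs k(s-1)-2\geqs3$. So $M$ has at most one class of elements of order $p$ with $\nu=2$, and $p\in D(M)$. Also $M$ avoids $[\Lambda_3,I]$ if $p$ is odd, as $r_3\geqs13$. It avoids $[\Lambda_8,I]$, of order $17$, if $p=2$. So $M$ is excluded.

Next let $G_0=\Omega_7(q)$. The subgroup $G_2(q)$ has order prime to $r_4$ and has one class of involutions, so it is excluded. The subgroup $\Sp_6(2)$ has order prime to $r_3$, and it has at most three classes of subgroups of order $p$. Since $G_0$ has elements of order $p$ with at least four Jordan forms, $\Sp_6(2)$ is also excluded.

So $G_0$ is not orthogonal. If $p\notin D(M)$, then $M$ contains a transvection, and Theorem \ref{t:cite}(ii) leaves two cases, both in Table \ref{tab:2}. Otherwise $p\nmid|M|$ by \eqref{e:dich}. Then $p\geqs5$, and every other prime in $\pi(G_0)$ divides $|M|$ and is at most $11$. We apply Corollary \ref{c:dio} and \cite[Chapter 8]{BHR}.

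If $n\geqs4$, then $q=7$. Since $r_3(7)=19$ and $r_3(-7)=43$, we get $G_0=\PSp_4(7)$. Then $M=2^4.S_5$ has Sylow $3$-subgroups of order $3$, so $3,7\in D(M)$. If $n=3$, then $G_0=\Un_3(5)$ or $\Un_3(19)$, and $M=\Li_2(7)$ because $7$ divides $|M|$. This subgroup is not maximal in $\Un_3(5)$, and its order is not divisible by $5\in\pi(\Un_3(19))$. The proof is complete.
\end{proof}

\subsection{Exceptional automorphisms}
We call a semisimple element \emph{regular} if its centraliser in $G_0$ has order prime to $p$. Automorphisms preserve regularity.

\begin{prop}
Theorem \ref{t:trans}{\rm (i)} holds if $G_0=\Sp_4(q)$ with $q\geqs4$ even.
\end{prop}

\begin{proof}
Up to automorphisms, $M$ is $P_1$, $\Sp_4(q_0)$, ${}^2B_2(q)$ or $\Or_4^\pm(q)$. Let $s\geqs5$ be a prime divisor of $q^2-1$. There are both regular and non-regular elements of order $s$, so $s\in D(M)$ if $M$ has cyclic Sylow $s$-subgroups.

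For $P_1$, the set $D(M)$ contains the prime divisors of $q^2+1$ and the primes $s\geqs5$ dividing $q+1$. If there is no such $s$, then $q=8$ and $q^2+1=5\cdot13$. For $\Sp_4(q_0)$ use $r_{4f}(2)$ and $r_{2f}(2)$, replacing the latter by $7$ if $q=8$. For ${}^2B_2(q)$ use a prime divisor of $q+1$ and one of $q-1$. For $\Or_4^+(q)$ we obtain S3. For $\Or_4^-(q)$ with $q\geqs16$, both $q-1$ and $q+1$ have a prime divisor $s\geqs5$.

This leaves $M=\Or_4^-(q)$ with $q=4$ or $8$, where $\delta(G)$ must be $\{5\}$ or $\{7\}$, respectively. Then $3(q^2+1)$ divides $|H_0|$, so $\Li_2(q^2)\trianglelefteq H$. Hence $H\leqs\Aut(\Li_2(q^2))\leqs{\rm P\Gamma Sp}_4(q)$, and every involution of $H$ lies in $M$. If $G\leqs{\rm P\Gamma Sp}_4(q)$, then the involutions of type $a_2$ with $[V,x]$ equal to a totally isotropic $2$-space and $(v,vx)=0$ for all $v$ are derangements, since they do not lie in $\Or_4^-(q)$. Otherwise $G\setminus G_0$ contains an involution, which is a derangement. In both cases $2\in\delta(G)$, a contradiction.
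\end{proof}

\begin{prop}\label{p:o8}
If $G_0=\PO_8^+(q)$, then Theorem \ref{t:trans}{\rm (iv)} holds. Moreover, $G$ contains a triality automorphism and $H$ does not.
\end{prop}

\begin{proof}
Here a triality automorphism is any element whose image in the group $S_3$ of diagram symmetries has order $3$. Let $\Gamma={\rm P\Gamma O}_8^+(q)$ and $s=r_{4f}(p)$. By \cite{Kl}, up to automorphisms $M$ is $P_1$, $P_2$, $N_1$, $N_2^\pm$ or $N_3$, or has one of the types
\[
\Or_1(q)\wr S_8,\ \ \Or_2^\pm(q)\wr S_4,\ \ \Or_4^\pm(q)\wr S_2,\ \ \Or_8^\pm(q_0),\ \ {}^3D_4(q^{1/3}),\ \ \Li_3^\pm(q),\ \ \Omega_8^+(2),\ \ A_9,\ \ A_{10},\ \ {}^2B_2(8).
\]
Comparing orders, and using $r_3\geqs13$ for odd $q$, we obtain two facts.
\begin{itemize}
\item[(a)] $M$ has cyclic Sylow $s$-subgroups, unless it has type $\Or_4^-(q)\wr S_2$, or $q\in\{3,7\}$ and $M=\Omega_8^+(2)$.
\item[(b)] If $q>2$ and $M\not\cong N_1$, then $r_3$ or $r_{6f}(p)$ does not divide $|M|$. Neither divides $|M|$ for type $\Or_4^-(q)\wr S_2$, or for $\Omega_8^+(2)$ with $q=7$.
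\end{itemize}

We first show that $|D_\Gamma(M)|\geqs2$. Elements of order $s$ with one block and with two blocks generate subgroups that are not $\Gamma$-conjugate. So $s\in D_\Gamma(M)$ outside the exceptions in (a).

If $M\cong N_1$, then also $p\in D_\Gamma(M)$. Indeed, the stabiliser of a non-singular point avoids the elements $[J_2^4]$ with totally singular fixed space, and its triality images avoid their triality images, which have $\nu=2$ and $[V,\hat x]$ not totally singular. For $q>2$, fact (b) now leaves only $\Omega_8^+(2)<\PO_8^+(3)$. This subgroup has order prime to $13$ and has five classes of elements of order $3$. But $G_0$ has at least six $\Gamma$-classes of such elements, since there are five Jordan forms and two classes of shape $[J_3^2,J_1^2]$.

If $q=2$, then $G_0$ has four $\Gamma$-classes of elements of order $3$. The subgroups $\Sp_6(2)$, $2^6{:}A_8$, $A_9$ and $(A_5\times A_5).2^2$ have at most three such classes. The first three are also avoided by a class of order $5$, and the fourth has order prime to $7$. For the other subgroups $5,7\in D_\Gamma(M)$.

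If $G$ contains no triality automorphism, then we may assume $G\leqs\Gamma$. If $H$ contains one, then $G=(G\cap\Gamma)H$. Both cases contradict Lemma \ref{l:D}(i), and this proves the last assertion.

If $s\geqs13$, then there are regular and non-regular elements of order $s$, so $s\in D(M)$ outside the exceptions in (a). Suppose $9\mid f$. Then (a) and (b) force $M\cong N_1$. The same argument now applies to the prime $r_{4f/3}(p)$, so $M$ is excluded.

Hence $9\nmid f$. Now every $3$-element of $\Out(G_0)$ lifts to an element of order at most $3$. So $G$ contains a triality automorphism of order $3$, which is a derangement, and thus $D(M)\subseteq\{3\}$. If $q=2$, then $7$ divides $|M|$. The subgroup $A_9$ has only two classes of involutions against three $\Aut(G_0)$-classes, so $M\cong N_1$ or $P_1$. If $q>2$, then $M\cong N_1$ by (b), and $s=5$. So $q=3$ or $7$. For $q=7$, the elements $[J_5,J_3]$ form a triality-invariant set and fix no non-singular point. Therefore $q=3$.
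\end{proof}

\subsection{The remaining socles}\label{ss:rem}

\subsubsection*{Two-dimensional linear groups}
Let $G_0=\Li_2(q)$ with $q\geqs5$; this includes $A_5$, $A_6$ and $\Li_3(2)$. Let $X$ be the intersection of $G_0$ with a core-free maximal subgroup of an almost simple group with socle $G_0$. The primes in $\pi(G_0)\setminus\pi(X)$ are as follows.
\[
\begin{array}{ll}\hline
\text{Type}&\pi(G_0)\setminus\pi(X)\\ \hline
P_1&\text{the odd primes dividing }q+1,\text{ and }2\text{ if }q\equiv3\!\!\pmod4\\
\GL_1(q)\wr S_2&\text{the odd primes dividing }q(q+1)\\
\GL_1(q^2)&\text{the odd primes dividing }q(q-1)\\
\GL_2(q^{1/2})&\text{the odd primes dividing }q+1\\
\GL_2(q_0),\ q=q_0^k,\ k\text{ odd},\ q_0>2&\text{contains }r_k(q_0)\text{ and }r_{2k}(q_0)\\
A_4\text{ or }S_4,\ q=p&p\text{ and the primes }s\geqs5\text{ dividing }q^2-1\\
A_5,\ q\ne9&p\text{ and the primes }s\geqs7\text{ dividing }q^2-1\\ \hline
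\end{array}
\]
By Lemma \ref{l:dio}(v), the last two rows give a single prime only for $q\in\{5,7,17\}$ and $q\in\{11,19,31,49\}$, respectively. The cases $(\Li_2(5),A_4)$ and $(\Li_2(9),A_5)$ belong to A1. So taking $X=M$ gives (i) or (ii) of Theorem \ref{t:trans}.

\subsubsection*{Alternating groups}
Let $G_0=A_n$ with $n\geqs7$. If $M$ is primitive on $n$ points, then it contains no $3$-cycle and no $5$-cycle, by Jordan's theorem (for $n=7$ we have $M=\Li_3(2)$). If $M$ is transitive and imprimitive, then no prime in $(n/2,n]$ divides $|M|$. There are two such primes unless $n=10$, by Ramanujan's extension of Bertrand's postulate. For $n=10$ we use $7$, together with an element of cycle shape $[3,1^7]$ or $[3^3,1]$.

So $M$ is the stabiliser of a $k$-set, where $k<n/2$. Consider the action of $A_n$ or $S_n$ on $k$-sets. An odd prime $s\leqs n$ is the order of a derangement if and only if the remainder of $k$ modulo $s$ exceeds that of $n$. An involution is a derangement if and only if $k$ is odd and the involution moves all $n$ points.

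If $k\geqs4$, then $\binom nk$ has two prime divisors greater than $k$, unless $(n,k)=(9,4)$ or $(12,5)$, by \cite[Proposition 3.6]{BH}. In these two cases we use $\{3,7\}$ and $\{3,11\}$. The cases $k=1,2$ give exactly A1 and A2. If $k=3$, then two of $n$, $n-1$, $n-2$ must have no prime divisor greater than $3$. So $n\in\{8,9,10,18\}$ by Lemma \ref{l:dio}(i), and the criterion for involutions leaves exactly the groups in Table \ref{tab:2}.

\subsubsection*{Exceptional groups}
We omit $G_2(2)'$ and ${}^2G_2(3)'$, which are classical. By the reduction theorem in \cite[Section 2.2]{Hall2}, if $|\pi(G_0)\setminus\pi(M)|\leqs1$ then $(G_0,M)$ is one of the pairs considered below.

For $M=2\times\Li_2(q)$ in ${}^2G_2(q)$, the coprime integers $q\pm\sqrt{3q}+1$ give two primes in $D(M)$.

Let $G_0=G_2(q)$. The pairs $(q,M)=(3,\Li_2(13))$ and $(4,{\rm J}_2)$ are in Table \ref{tab:2}. By Lemma \ref{l:D}(ii), the pairs $(3,2^3.\Li_3(2))$, $(4,\Li_2(13))$ and $(11,{\rm J}_1)$ are excluded by $\{3,13\}$, $\{3,5\}$ and $\{11,37\}$. Otherwise $M={\rm SL}_3^\epsilon(q).2$ or ${}^2G_2(q)$, and one of $r_3(q)$ and $r_6(q)$ does not divide $|M|$. If $p$ is odd, the elements of order $p$ in $M$ lie in at most two classes of the algebraic group. Those in $G_0$ occupy classes of dimensions $6$, $8$ and $10$, so $p\in D(M)$. If $p=2$, let $s$ be a prime divisor of $q+\epsilon$. Then $M$ has cyclic Sylow $s$-subgroups. The elements of order $s$ in a long and in a short root subgroup ${\rm SL}_2(q)$ have different fixed spaces on the $6$-dimensional module, so $s\in D(M)$.

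Let $G_0={}^3D_4(q)$ or $F_4(q)$. In every case $r_{12}(q)\nmid|M|$. For ${}^3D_4(2)$, the subgroups $[2^{11}]{:}(7\times S_3)$, $(7\times\Li_2(7)).2$ and $7^2{:}{\rm SL}_2(3)$ have Sylow $3$-subgroups of order $3$, so $3\in D(M)$. Otherwise $M$ is $[q^9]{:}({\rm SL}_2(q^3)\circ(q-1)).(2,q-1)$, $G_2(q)$ or of type $A_1(q^3)A_1(q)$ in ${}^3D_4(q)$, or is of type $B_4(q)$ in $F_4(q)$. These have cyclic Sylow $s$-subgroups for $s=r_3(q)$ and $s=r_6(q)$.

A maximal torus $(q^2\pm q+1)^2$ contains $s+1$ subgroups of order $s$. The roots fall into $4$ sets of six for ${}^3D_4(q)$, and $8$ sets of six for $F_4(q)$, such that the roots in each set vanish on exactly one of these subgroups. So there are regular and non-regular elements of order $s$ if $s\geqs7$ or $s\geqs13$, respectively. By Corollary \ref{c:dio}, this excludes $M$ unless $G_0=F_4(2)$. In that case, either $G\ne G_0H$ and the involutions in $G\setminus G_0$ are derangements, or $G=G_0H$ and $7\in D_{G_0}(M)\subseteq\delta(G)$.

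Finally, let $G_0={}^2F_4(2)'$, so $M$ is $\Li_2(25)$, $\Li_3(3).2$, $A_6.2^2$ or $5^2{:}4A_4$. The involution classes \texttt{2A} and \texttt{2B} have centralisers of orders $2^{11}\cdot5$ and $2^9\cdot3$. Every involution of $\Li_2(25)$ or $\Li_3(3).2$ centralises an element of order $3$, so it lies in \texttt{2B}. Hence $\Li_3(3).2$ is excluded by $\{2,5\}$. This subgroup contains the normaliser of a subgroup of order $3$, so we also obtain the following fact for later use:
\begin{equation}\label{e:tits}
\begin{array}{l}\text{an involution centralising an element of order $5$ lies in \texttt{2A},}\\ \text{and one normalising a subgroup of order $3$ lies in \texttt{2B}.}\end{array}
\end{equation}

\subsubsection*{Sporadic groups}
The maximal subgroups are given in \cite{At,DLP,Wi}. Those with $|\pi(G_0)\setminus\pi(M)|\leqs1$ appear either in Table \ref{tab:2} or in the following list, which records two primes in $D(M)$.
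{\small
\[
\begin{array}{ll}\hline
\Ma_{12}&\Ma_{11},\ \Li_2(11)\ \{2,3\};\quad A_6.2^2,\ 2\times S_5\ \{3,11\}\\
\Ma_{24}&\Ma_{23}\ \{2,3\};\quad\Ma_{22}.2\ \{3,23\}\\
{\rm J}_2&\Un_3(3)\ \{2,5\};\quad\Li_3(2).2\ \{3,5\};\quad A_5\times D_{10},\ 5^2{:}D_{12}\ \{3,7\};\\
&3.A_6.2,\ 2^{1+4}{:}A_5,\ A_4\times A_5,\ A_5\ \{5,7\}\\
{\rm J}_3&\Li_2(16).2\ \{3,19\};\quad\Li_2(19)\ \{3,17\}\\
{\rm HS}&\Ma_{22}\ \{2,5\};\quad\Ma_{11}\ \{5,7\};\quad\Li_3(4).2,\ S_8\ \{5,11\}\\
{\rm McL}&\Ma_{22}\ \{3,5\};\quad\Ma_{11}\ \{5,7\};\quad\Un_3(5)\ \{3,11\};\quad\Un_4(3),\ \Li_3(4).2,\ 2.A_8,\ 2^4{:}A_7\ \{5,11\}\\
{\rm Suz}&G_2(4)\ \{3,11\}\\
{\rm He}&\Sp_4(4).2\ \{3,7\};\quad2^2.\Li_3(4).S_3,\ 3.S_7\ \{7,17\}\\
{\rm Ru}&\Li_2(29)\ \{5,13\};\quad(2^2\times{}^2B_2(8)){:}3\ \{5,29\}\\
{\rm O'N}&{\rm J}_1\ \{7,31\}\\
{\rm Co}_3&\Ma_{23}\ \{2,3\};\quad{\rm McL}.2,\ {\rm HS}\ \{3,23\}\\
{\rm Co}_2&\Ma_{23}\ \{2,3\};\quad{\rm McL}\ \{2,23\};\quad{\rm HS}.2\ \{3,23\};\quad\Un_6(2).2,\ 2^{10}{:}\Ma_{22}.2\ \{5,23\}\\
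{\rm Co}_1&{\rm Co}_2,\ {\rm Co}_3,\ 2^{11}{:}\Ma_{24}\ \{7,13\};\quad3.{\rm Suz}.2\ \{7,23\}\\
{\rm Fi}_{22}&2.\Un_6(2),\ 2^{10}{:}\Ma_{22}\ \{3,13\}\\
{\rm Fi}_{24}'&{\rm Fi}_{23}\ \{7,29\}\\
{\rm HN}&A_{12}\ \{5,19\};\quad2.{\rm HS}.2\ \{3,19\}\\ \hline
\end{array}
\]}
Each prime is given by Lemma \ref{l:D}(ii), with one exception. In ${\rm He}$, the class \texttt{3B} has centraliser order prime to $5$, whereas every element of order $3$ in $\Sp_4(4)$ centralises an element of order $5$.

\subsection{The converse}
Case (i) is realised by $G=G_0$, as we verify in Section \ref{s:prim}.

In (ii), $M$ meets only one of the two $G_0$-classes of subgroups of order $p$. So $p,r\in D_{G_0}(M)$, and $G_0$ must be intransitive. For an example, let $G=G_0.2$ be the non-split extension by a diagonal-field automorphism, and let $H=M$. For each prime $s$, the subgroups of order $s$ in $G$ lie in $G_0$ and are conjugate in $G$. Hence $\delta(G)=\{r\}$.

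In (iii), there are elements $[J_3,J_2^2,J_1]$ whose non-singular fixed vectors all have norm in a prescribed square class. So $3,r\in D_{G_0}(M)$, and $G_0$ must be intransitive. For an example, let $G=G_0.2$ be generated by $G_0$ and an improper similarity with non-square multiplier. Let $G$ act on all non-singular points. There are two $G_0$-orbits, each of odd length $q^3r^b$. Every element of order $3$ has a block $J_1$, since $[J_2^4]$ occurs only in plus type.

It remains to check that there is no involution $x\in G\setminus G_0$. Such an element has non-square multiplier $\mu$ and satisfies $\hat x^2=\pm\mu$. Since $\pm\mu$ cannot be a square (otherwise $V$ would be a sum of two totally singular eigenspaces), we get $\det\hat x=\mu^4$. Then $\hat x$ is proper, a contradiction. So $\delta(G)=\{r\}$.

In (iv), $G_0$ is intransitive by Proposition \ref{p:o8}. For an example, let $G=\Inn(G_0)\langle\tau\rangle$ for a triality automorphism $\tau$, and let $H$ be the stabiliser in $\Inn(G_0)$ of the relevant point of $V$. The degree is divisible only by primes at most $5$, and it is odd for $P_1$. Every element of order $5$ has a triality image $[\Lambda_4,I_4]$. Every involution of $\Inn(G_0)$ has a triality image fixing a non-singular point (see \cite[Section 3.5]{BG}). So $\delta(G)=\{3\}$. \qed

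\section{Proof of Theorem \ref{t:prim}}\label{s:prim}

Let $G$ be primitive. Then $G_0$ is transitive, and $\delta(G_0)\ne\emptyset$ unless $G=\Ma_{11}$ has degree $12$, by \cite{G}.

\begin{prop}\label{p:nov}
If $|\delta(G_0)|\leqs1$, then $(G_0,H)$ appears in Table \ref{tab:1} or \ref{tab:2}, apart from the conditions on $G$.
\end{prop}

\begin{proof}
For $\Li_2(q)$ this follows from the table in Section \ref{ss:rem}, together with the fact that $p\in\delta(G_0)$ for type $\GL_2(q^{1/2})$ with $q$ odd. In the other cases, apply Theorem \ref{t:trans} to $G_0$. Each maximal subgroup $M\geqs H_0$ appears in the tables, and $\pi(G_0)\setminus\pi(H_0)\subseteq\{r\}$ for the corresponding prime $r$.

The maximal subgroups $H$ with $H_0$ non-maximal are given in \cite[Section 3.5]{KL}, \cite[Chapter 8]{BHR} and \cite{At}. The two conditions above leave only type $\Li_2(7)$ in $\Un_3(5)$, and types $\GL_1(q)\oplus\GL_{n-1}(q)$ and $P_{1,n-1}$ in $\Li_n(q)$ with $n$ an odd prime.

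For type $\GL_1(q)\oplus\GL_{n-1}(q)$ with $p$ odd, $[J_3,J_2^{(n-3)/2}]$ is a derangement. For $P_{1,n-1}$, the element $[\Lambda_2^{(n-1)/2},I_1]$ is a derangement if it exists, because its unique fixed point and hyperplane are not incident. If it does not exist, then $q$ is a Mersenne prime, and $[\Lambda_{n-1},I_1]$ is a derangement if $n\geqs5$. We obtain L6 and L7.
\end{proof}

It remains to compute $\delta(G)$ in each case. Only primes dividing $|\Omega|$ need be considered. The alternating groups of degree at least $7$ were dealt with in Section \ref{ss:rem}, and the same criterion covers the actions of $A_5$, $S_5$, $A_6$ and $S_6$ on subsets.

\subsection{Two-dimensional linear groups}
The group $G_0$ has one class of subgroups of each prime order $s$, unless $s=p$ is odd and $f$ is even. So $\delta(G_0)=\{r\}$ in all the listed cases.

There is one class of diagonal involutions. They have a fixed point on the projective line if and only if $q\equiv3\pmod4$, and they have fixed points in L2 and L3. Standard field automorphisms have fixed points in L1, L2 and L4. In L3 the stabiliser in $\Aut(G_0)$ is $C_{q+1}{:}C_{2f}$, which contains field automorphisms of each odd prime order dividing $f$, but none of order $2$. Here $f$ is even only if $q=9$. This accounts for all the conditions in L1--L4.

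In the cases from Table \ref{tab:2}, the only group $G\ne G_0$ is ${\rm P\Sigma L}_2(49)$ with $H=S_5$. It has two classes of involutions outside $G_0$, while $H$ has only one outside $H_0$. So $2\in\delta(G)$.

\subsection{The other families}
Consider L5--L7, U1 and U2. The prime divisors of $|\Omega|$ lie in $\{2,n,r\}$, and $n$ occurs only if it divides $a-1$. By Section \ref{ss:cc}, each element of prime order outside $\Inn(G_0)$ is conjugate to a standard automorphism, and these have fixed points. In L6 and U1, every involution of $G_0$ has a block $J_1$ and so has a fixed point. In L7 and U2 there is one class of involutions in $G_0$ and $|H_0|$ is even. In L5 the degree is odd.

Suppose $n$ divides $a-1$, and let $x\in\Inn(G_0)$ have order $n$. Then either $\hat x$ is diagonalisable (with respect to an orthogonal basis in the unitary case), or $\hat x$ is irreducible and $x\notin G_0$. Elements of the first kind have fixed points. Elements of the second kind exist and are derangements. This gives $(\dagger)$.

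In S1 we view $\Aut(G_0)={\rm SO}_5(q)$ as acting on singular points, with degree $(q+1)(q^2+1)$. Every involution has an eigenspace of dimension at least $3$, so it fixes a singular point. In S2 the degree is $q^2r^b$. The elements of order $3$ in $G_0$ have Jordan form $[J_2,J_1^2]$ or $[J_2^2]$, and they preserve an orthogonal decomposition into $2$-spaces. So do the standard field automorphisms.

In S3, S4, O1 and O2 we need only consider involutions. Every involution of $\Sp_n(q)$ preserves a quadratic form of plus type. It also preserves one of minus type unless it has type $a_{n/2}$, which requires $n/2$ to be even \cite[Sections 3.4 and 3.5]{BG}. A standard field automorphism preserves a form of plus type. This settles S3 and S4, since $n/2$ is odd in S4. In O1 and O2, every involution of $\Aut(G_0)$ lies in $\Or_n^\epsilon(q)$. It fixes a non-singular vector unless its fixed space is totally singular of dimension $n/2$. This happens only for type $a_{n/2}$, with $\epsilon=+$ and $n/2$ even.

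\subsection{The isolated cases}
The claim is clear if the degree is a prime power. In the following cases, the largest possible group $G$ is almost elusive by \cite[Theorem 2]{BH}, \cite[Theorem 1]{Hall} or \cite[Theorem 1]{Hall2}, so $\delta(G)=\{r\}$ for every $G$:
\begin{itemize}
\item the remaining cases with socle $\Un_3(3)$, $\Un_3(4)$, $\Un_4(2)$, $\Un_5(2)$, $\Un_6(2)$, $\Sp_6(2)$ or $G_2(4)$;
\item $(\Li_3(4),\Li_3(2))$, $({}^2F_4(2)',\Li_2(25))$ and $({}^2F_4(2)',5^2{:}4A_4)$.
\end{itemize}

Next consider the remaining cases with socle $\Li_3(4)$, $\Li_3(8)$, $\Un_3(5)$, $\Un_4(3)$, $G_2(3)$, $\Ma_{11}$ or $\Ma_{22}$. Each prime $s\ne r$ dividing $|\Omega|$ also divides $|H_0|$, and $G_0$ has one class of subgroups of order $s$ \cite{At}. So $\delta(G_0)\subseteq\{r\}$, and we turn to outer automorphisms.

For $\Li_3(8)$, the standard automorphisms normalise $H_0$. Each of $\Li_3(4).2_i$, $\Un_3(5).2$, $\Un_4(3).2_3$ and $G_2(3).2$ has a single class of outer involutions. When $H_0$ is simple, $H$ meets this class except for $H=\Ma_{10}$ in $\Li_3(4).2_1$. Each of $\Ma_{22}.2$ and $\Un_4(3).2_1$ has two classes of outer involutions. The stabilisers $\Li_3(4).2$ and $\PGL_2(11)$ have only one, so $2\in\delta(G)$ in these cases.

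For the other two actions of $\Un_4(3)$, identify $\Aut(G_0)$ with the projective similarity group of an $\Or_6^-(3)$-space. Then $P_2$ is the stabiliser of a singular point, and an involution is a derangement if and only if $\hat x^2=-1$. Such involutions occur precisely in the cosets $2_1$ and $2_3$. For $H_0=A_7$, the only group $G\ne G_0$ is $G_0.2_2$, with $H=S_7$ acting on its deleted permutation module. The two classes of outer involutions have $\nu=1$ and $\nu=3$, and both meet $S_7$.

Four cases remain.
\begin{itemize}
\item For $\Omega_8^-(2)$ the degree is $2^5\cdot3\cdot17$. Every element of order $3$ has a block $\Lambda_2$. Each involution class $b_1$, $a_2$, $c_2$, $b_3$, $c_4$ of $\Or_8^-(2)$ meets $\Or_2^-(2)\times\Or_6^+(2)$.
\item The group ${}^2F_4(2)'$ has one class of elements of order $3$ and one of order $5$. By \eqref{e:tits}, $A_6.2^2$ meets both involution classes.
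\item The involutions of ${\rm HS}$ fix $16$ or $12$ of the $176$ points.
\item For ${\rm Fi}_{22}$ the degree is $2^8\cdot5\cdot11$, and there is one class of elements of order $5$. The three involution classes consist of products of one, two or three commuting $3$-transpositions, and all of them meet $\Omega_7(3)$.
\end{itemize}
This completes the proof of Theorem \ref{t:prim}. \qed

\section{Proof of Theorem \ref{t:ae}}\label{s:ae}

Let $G$ be almost elusive and suppose that $K=G_0H$ is a proper subgroup of $G$. We determine the possibilities, and check along the way that each one is almost elusive. Let $M$ be as in Theorem \ref{t:trans}.

If $G_0=\PO_8^+(q)$, then by Proposition \ref{p:o8} the triality automorphisms of order $3$ are derangements. There are two types, with non-isomorphic centralisers in $G_0$, so this case does not occur.

Let $G_0=A_6$. The group $\Ma_{10}$ has one class of elements of each prime order, all contained in $G_0$, and this gives the first row of Table \ref{tab:3}. The group $S_6$ has two classes of outer involutions, so it does not occur. Let $G=\PGL_2(9)$ or ${\rm P\Gamma L}_2(9)$. Then some class of outer involutions avoids $K$. So $H_0$ meets every $G$-class of elements of prime order in $G_0$, and $H_0=A_5$. The second and third rows follow, since $N_{\Aut(G_0)}(A_5)=S_5$.

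In the remaining cases $D(M)\ne\emptyset$, by \cite[Theorem 1.3]{G}, which says that $D(M)$ can be empty only for $A_6$, $\Ma_{11}$, $\PO_8^+(2)$ and $\PO_8^+(3)$. So the class of derangements lies in $G_0$, and
\begin{equation}\label{e:star}
\text{every element of prime order in $G\setminus G_0$ is conjugate into $H$.}
\end{equation}
By \cite{FKS}, $G/G_0$ has a derangement of prime power order on the cosets of $K/G_0$. Hence
\begin{equation}\label{e:wild}
\text{some nontrivial element of prime power order in $G/G_0$ has no lift of prime order.}
\end{equation}
So either $\Out(G_0)$ does not have square-free exponent, or $\Aut(G_0)$ does not split over $G_0$. By Theorem \ref{t:trans} and Lemma \ref{l:dio}(i), one of the following holds:
\begin{itemize}
\item[(a)] $G_0$ is $\Li_2(49)$, $\Un_3(4)$, $\Un_4(3)$ or ${}^2F_4(2)'$.
\item[(b)] $n=2l$ and $q^l+1=(2,q-1)r^b$ with $r$ odd, as in L1, L2, L4, S2, S3, O1, or parts (ii) and (iii) of Theorem \ref{t:trans}.
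\item[(c)] $(G_0,M)$ is as in L5 or U1.
\end{itemize}

\subsection{Reduction to six socles}
In (b) and (c), the elements of order $r$ are irreducible and are derangements. Write their eigenvalues as powers of a fixed primitive $r$th root of unity. The exponents lie in one coset of $\langle p,-1\rangle\leqs\mathbb F_r^\times$, and every coset occurs. The coset is preserved by every automorphism induced by a semilinear map or a duality. So $\langle p,-1\rangle=\mathbb F_r^\times$, except that the index may be $2$ for $\Sp_4(2^f)$.

\smallskip\noindent\emph{Case {\rm (b)}.} Put $e=lf$. Then $r\leqs2e+1$, or $r\leqs4e+1$ for $\Sp_4(2^f)$. Let $p=2$. By Lemma \ref{l:dio}(i), either $e=3$ or $r=2^e+1$. So $e\leqs3$, which contradicts \eqref{e:wild}, or $G_0=\Sp_4(4)$.

Let $p$ be odd. If $e$ is odd, then $G_0=\Li_2(q)$, and $f$ is not square-free by \eqref{e:wild}. For a prime divisor $k$ of $f$, both $r_{2k}(p)$ and $r_{2f}(p)$ then divide $q+1$, a contradiction. If $e$ is even, then Lemma \ref{l:dio}(ii) gives $b\leqs2$ (the exception has $e=2$ and $r=13$). So $p^e+1\leqs2(2e+1)^2$. With $r\leqs2e+1$, this forces $e=2$ and $p\in\{3,7\}$. The only new socle is $\Li_2(49)$.

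\smallskip\noindent\emph{Case {\rm (c)} with $p=2$.} Here $r\leqs2nf+1$. If $n=3$, then Lemma \ref{l:dio}(iii) gives $a^2+a+1\leqs3(6f+1)^2$, so $f\leqs6$. Checking these values leaves $a\in\{2,4,-4,-8\}$, and \eqref{e:wild} leaves $\Un_3(4)$ and $\Un_3(8)$. If $G_0$ is unitary and $n\geqs5$, then \cite[Corollary 2.4]{HP} gives $r\geqs4nf+1$ unless $G_0=\Un_5(2)$, which fails \eqref{e:wild}.

Let $G_0$ be linear with $n\geqs5$. If a prime $k\ne n$ divides $f$, then $r_{nf}(p)$ and $r_{nf/k}(p)$ both divide $\Psi_n(q)$. So $f$ is a power of $n$, and $q\equiv2\pmod n$. Now Lemma \ref{l:dio}(iv) gives $r=(q^n-1)/(q-1)>2nf+1$, a contradiction.

\smallskip\noindent\emph{Case {\rm (c)} with $p$ odd.} Here $G_0=\Li_n(q)$, and as above $f$ is a power of $n$. So $p$ has odd order modulo $r$, and $-1\notin\langle p\rangle$. Since the elements of order $r$ are conjugate in $G$, we get $G\not\leqs{\rm P\Gamma L}_n(q)$. A Sylow $2$-subgroup of $\Out(G_0)$ has order $2$, so $G$ contains an involutory graph automorphism. By \eqref{e:star}, so does $H$. Therefore $H_0$ fixes both a point and a hyperplane. The elements used in the proof of Proposition \ref{p:nov} now force $n=3$ and $q$ to be a Mersenne prime. Then $r=7$, contradicting Corollary \ref{c:dio}.

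\subsection{The six socles}
We use the Atlas \cite{At} throughout.

\smallskip\noindent\emph{$G_0=\Li_2(49)$.} The cosets $2_1$ and $2_2$ contain involutions, so \eqref{e:star} and \eqref{e:wild} give $G=G_0.2_3$ and $H<G_0$. This group has one class of elements of each order $2$, $3$, $5$, $7$, all contained in $G_0$. So it is almost elusive if and only if $|\pi(H)|=3$.

\smallskip\noindent\emph{$G_0=\Un_3(8)$.} To fuse the classes of order $19$, the quotient $G/G_0$ must have order $6$ or $18$. In the first case $G$ is a split extension of $G_0$ by $C_6$, contrary to \eqref{e:wild}. In the second case, \eqref{e:star} shows that $H$ contains an irreducible element of order $3$ in ${\rm PGU}_3(8)$. Since $H_0$ is normalised by this element and fixes a point of $V$, it fixes three independent points. So $|H_0|$ is odd and $2,19\in\delta(G)$, a contradiction.

\smallskip\noindent\emph{$G_0=\Un_4(3)$.} Every involution of $\Out(G_0)=D_8$ lifts to an involution. By \eqref{e:star}, $K/G_0$ meets every involution class of $G/G_0$. This forces $G=G_0.4$ and $K=G_0.2_1$. There are two $G$-classes of elements of order $7$, so $7$ divides $|H_0|$, and $M=\Li_3(4)$ or $A_7$. Then $r=3$, so $35$ divides $|H_0|$ and $H_0=M$. But $\Li_3(4)$ has one class of elements of order $3$, so it avoids at least two $G$-classes. And $A_7$ is self-normalising in $G$, whereas $K\ne G_0$. So there are no examples.

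\smallskip\noindent\emph{$G_0=\Un_3(4)$.} Here $G=G_0.4$, $K=G_0.2$, and $M=5\times A_5$ or $5^2{:}S_3$. The elements of order $13$ form one $G$-class of derangements. There are two $G$-classes of subgroups of order $5$, so $150$ divides $|H_0|$. Hence $H_0=M$ and $H=N_K(M)$. Conversely, such a subgroup contains Sylow $3$- and $5$-subgroups of $G$. It also meets both involution classes of $G$, one inner and one outer.

\smallskip\noindent\emph{$G_0=\Sp_4(4)$.} Here $G=G_0.4$, $K=G_0.2$ and $M=\Or_4^+(4)=N.2$, where $N=A_5\times A_5$. The elements of order $17$ form one $G$-class of derangements. As before, $H_0$ contains a subgroup $5^2$ and an element of order $3$. So either $N\leqs H_0$, or $A_5\times5\leqs H_0\leqs A_5\times D_{10}$.

In the second case $H$ normalises the factor $\langle x\rangle$ of order $5$. The element $x$ is not $G_0$-conjugate to $x^2$, and each element of $H\setminus G_0$ maps $x$ to $x^{\pm2}$. So $H\setminus G_0$ contains no involution, contrary to \eqref{e:star}.

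Hence $N\leqs H\leqs N_G(N)=N{:}2^2$ and $H\not\leqs G_0$. There are three such subgroups, of index $272$, $544$ and $544$. Each contains an involution outside $G_0$, and there is one class of these. Moreover, $N$ contains Sylow $3$- and $5$-subgroups of $G$. It also meets both $G$-classes of involutions in $G_0$, represented by a transvection and an involution of type $c_2$. So all three actions are almost elusive.

\smallskip\noindent\emph{$G_0={}^2F_4(2)'$.} Here $G={}^2F_4(2)$ and $H\leqs M<G_0$. The $G$-classes of elements of prime order are \texttt{2A}, \texttt{2B} and one class of each order $3$, $5$, $13$, all contained in $G_0$. So $G$ is almost elusive if and only if $H$ avoids exactly one of them.

If $M=\Li_2(25)$, then $H$ avoids \texttt{2A}. So $65$ divides $|H|$ and $H=M$. Otherwise $H$ avoids the class of order $13$, so it must have order divisible by $15$ and meet both involution classes. We use \eqref{e:tits}. In $M=A_6.2^2$, the involutions in \texttt{2A} are those in $\PGL_2(9)\setminus A_6$. This gives $H=\PGL_2(9)$ or $M$. In $M=5^2{:}4A_4$, they are the involutions acting as reflections on $5^2$. A reflection and an element of order $3$ generate the irreducible group $4A_4$, so $H=M$. Each of these four subgroups avoids exactly one class.

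This completes the proof of Theorem \ref{t:ae}. \qed

\end{document}
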